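\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\Wel}{\operatorname{Wel}^{\mathbb{A}^1}}
\newcommand{\mult}{\operatorname{mult}^{\mathbb{A}^1}}
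\newcommand{\qinv}[1]{\left\langle#1\right\rangle}

\title[The quadratically enriched correspondence theorem]
{A short proof of the quadratically enriched correspondence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the quadratically enriched correspondence theorem of
Jaramillo Puentes and Pauli, in every genus. The lifts of a tropical curve are
the solutions of one perturbed binomial system, and their quadratic weights are
signs of Galois permutations. Neither patchworking nor the classical
correspondence theorem is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $k$ with $\chr k\neq2$ and a convex lattice polygon $\Delta$ with
$b$ boundary lattice points. We count the irreducible curves of geometric genus
$g$ and Newton polygon $\Delta$ through
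\[n=b-1+g\]
points of the toric surface $\Tor(\Delta)$. Mikhalkin \cite{Mik} computed their
number, and their count with Welschinger signs over $\R$, in terms of tropical
curves. Levine \cite{Lev} replaced the sign by an element of the
Grothendieck--Witt ring. We write $\qinv a$ for the rank one form $axy$, and
$h=\qinv1+\qinv{-1}$.

\begin{df}
The \emph{quadratic weight} of a nodal curve $C=\{f=0\}$ over a field $L$ is
\[\Wel_L(C)=\Big\langle\prod_{\text{nodes }z}
N_{\kappa(z)/L}\big(-\det\operatorname{Hessian}f(z)\big)\Big\rangle\in\GW(L).\]
\end{df}

Its tropical counterpart was found by Jaramillo Puentes and Pauli \cite{JPP}.

\begin{df}
Let $A$ be a simple tropical curve. For a trivalent vertex $v$, let $m_v$ be
twice the area of the dual triangle, $\Int(v)$ the number of interior lattice
points of that triangle, and $w,w',w''$ the weights of the edges at $v$. The
\emph{quadratic multiplicity} of $A$ is
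\[\mult_k(A)=\prod_v\begin{cases}
\qinv{(-1)^{\Int(v)}ww'w''}+\frac{m_v-1}{2}h&\text{if $ww'w''$ is odd,}\\
\frac{m_v}{2}h&\text{otherwise.}\end{cases}\]
Its rank is Mikhalkin's multiplicity $m=\prod_vm_v$.
\end{df}

Let $\K=\bigcup_rk((t^{1/r}))$, with $\val t=-1$. Let
$\mathcal P=\{p_1,\dots,p_n\}\subset(\K^\times)^2$ and $x_i=\val p_i$.

\begin{thm}[Quadratically enriched correspondence theorem]\label{thm:main}
Suppose that $\mathcal P$ is generic and that $x_1,\dots,x_n$ are in tropical
general position. Let $A$ be a tropical curve of genus $g$ and Newton polygon
$\Delta$ through the $x_i$. Suppose that $\chr k$ divides no edge weight of $A$.
Then, in $\GW(\K)\cong\GW(k)$,
\[\sum_C\Tr_{\kappa(C)/\K}\big(\Wel_{\kappa(C)}(C)\big)=\mult_k(A),\]
where $C$ runs over the genus $g$ curves in $\Tor_\K(\Delta)$ that contain
$\mathcal P$ and tropicalize to $A$.
\end{thm}

An edge weight is the lattice length of a segment in $\Delta$. So the hypothesis
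holds if $\chr k=0$ or $\chr k>\operatorname{diam}(\Delta)$, and we recover
\cite[Theorem 1.6]{JPP}. Genericity of $\mathcal P$ is used only in the following
sense: the curves $C$ are nodal, as the definition of their weights requires,
and no $p_i$ is a node (see Remark \ref{rmk:generic}). Separability of
$\kappa(C)/\K$ is part of what we prove.

The proof in \cite{JPP}, like its extension to conjugate points in \cite{JPMPR},
follows Shustin's patchworking \cite{Shu}. It takes the classical correspondence
theorem \cite{Mik,NS,Tyo12} as input. It then multiplies out Hessians on the
limit curves and on deformation patterns, which come from non-toric blow-ups and
Chebyshev polynomials, and takes traces through a tower of algebras. Our proof
has three steps.
\begin{enumerate}
\item We glue the normalization of $C$ from three-pointed lines. The gluing and
point conditions form a square system that is binomial modulo $t$, with
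determinant $m$ (Sections \ref{sec:trop} and \ref{sec:lift}).
\item The weight of $C$ is the sign of the Galois action on the branches of its
nodes. We read it off from roots of unity, without an equation for $C$
(Section \ref{sec:weight}).
\item The trace form is evident in the monomial basis of the binomial system
(Section \ref{sec:proof}).
\end{enumerate}
The general facts on non-Archimedean curves that we quote are stated in
Subsection \ref{sub:facts}.

Several ingredients have earlier sources. The discriminant of the double point
locus is what orients the evaluation map in \cite{KLSW}. The gluing parameters
are those of Ihara--Nakamura \cite{IN} and Ichikawa \cite{Ich}. Tropical curves
were lifted through explicit parametrizations by Speyer \cite{Spe} in genus at
most one and by Tyomkin \cite{Tyo17} in genus zero. Our exponent matrix is a
version of the lattice map of \cite{NS}, and the computation of its determinant
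is standard (compare \cite{Mik,GM}). The distribution of the nodes over vertices,
edges and crossings appears in \cite{Mik,Shu,AB}. Roots of unity label the nodes
at a vertex in \cite{JPP} as well, and step (3) is a form in several variables
of the trace formula used there.

\begin{rmk}\label{rmk:char}
The algebras in \cite[\S6.1]{JPP} are \'etale only if $\chr k\nmid m$, which does
not follow from $\chr k>\operatorname{diam}(\Delta)$. For instance, the triangle
with vertices $(0,0),(2,1),(-1,2)$ has diameter $\sqrt{10}$ and $m=5$. To cover
the whole stated range, we treat $\chr k\mid m$ in Subsection \ref{sub:wild},
which is not needed otherwise. In characteristic $5$, the rational curves with
this Newton triangle all have a cusp (compare \cite{Tyo13}). So nodality does
have to be part of the meaning of ``generic''.
\end{rmk}

\section{Preliminaries and notation}

\subsection{Notation}
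By tropical general position \cite[Definition 4.7 and Lemma 4.20]{Mik}, $A$ is
the image of a connected trivalent graph $\Gamma$ of genus $g$ with $b$ legs of
weight one. The map $\Gamma\to\R^2$ is injective except for transverse crossings
of two edges. The $x_i$ avoid the vertices and crossings, and each component of
$\Gamma\setminus\{x_1,\dots,x_n\}$ is a tree with exactly one unbounded end. We
use the following notation.
\begin{itemize}
\item $V$ and $E$ are the sets of vertices and bounded edges of $\Gamma$. Thus
$|V|=2g-2+b$ and $|E|+n=2|V|$.
\item An \emph{edge at $v$} is an edge or leg $e$ oriented away from $v$. If it
is bounded, $\bar e$ is its reverse and $v'$ its other vertex. We fix a cyclic
order $e\mapsto e^+$ at each vertex.
\item $u_e\in\Z^2$ is the direction of $e$ pointing \emph{towards} $v$, with
lattice length the weight $w_e$. We metrize $\Gamma$ so that the point of $e$ at
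distance $r$ from $v$ maps to $v-ru_e$.
\item $\Omega$ is the completed algebraic closure of $\K$, with valuation ring
$\OO$, maximal ideal $\mm$ and $\val=\log|\cdot|$. We write $a\sim a'$ if
$a/a'\in1+\mm$. Two such elements of a complete subfield have the same square
class there.
\item $T=\mathbb G_m^2$, and $z^u=(z^i,z^j)\in T$ for $u=(i,j)$.
\item $\nu_v$ is the largest power of $\chr k$ dividing $m_v$, and
$\nu=\prod_v\nu_v$. \emph{All of these equal $1$ if $\chr k\nmid m$}, in
particular in characteristic zero.
\item $r^*=(-1)^{(r-1)/2}r$ for odd $r$. This is multiplicative in $r$.
\end{itemize}

\subsection{Multiplicities and weights}

\begin{lm}\label{lm:mult}
The number $m$ is even if and only if some $w_e$ is even, and then
$\mult_k(A)=\frac m2h$. Otherwise
$\mult_k(A)=\qinv{(-1)^{(m-1)/2}}+\frac{m-1}2h$.
\end{lm}
\begin{proof}
An even weight makes the adjacent $m_v$ even and the product a multiple of $h$.
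Suppose all weights are odd. Pick's formula
$m_v-1=2\Int(v)+\sum_{e\text{ at }v}(w_e-1)$ shows that $m_v$ is odd. Each bounded
edge occurs at two vertices and legs have weight one. Hence $\prod_vww'w''$ is a
square, and $\sum\Int(v)\equiv\sum\frac{m_v-1}2\equiv\frac{m-1}2\pmod2$.
\end{proof}

Let $L\supset k$ be a field and $D$ a finite $\operatorname{Gal}(L^{\rm sep}/L)$-set.
By Kummer theory, the sign of the action is a class
$\disc D\in L^\times/(L^\times)^2$. It is multiplicative in disjoint unions. For
the roots of a separable polynomial it is the usual discriminant. So for $r,s$
odd and invertible in $k$ we have $\disc\mu_r=r^*$ and
\begin{equation}\label{eq:mu}
\disc(\mu_r\times\mu_s)=(r^*)^s(s^*)^r=(rs)^*.
\end{equation}

\begin{lm}\label{lm:disc}
Let $\iota$ be a Galois equivariant involution of $D$ without fixed points.
\begin{enumerate}
\item If $\theta\colon D\to(L^{\rm sep})^\times$ is equivariant and
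$\theta\circ\iota=-\theta$, then $\disc D=\prod_{D/\iota}\theta^2$.
\item If $D\to D'$ is a map of Galois sets with such involutions, and all its
fibres have $r$ elements, then $\disc D=(\disc D')^r$.
\item If $D$ is the set of branches at the geometric nodes of a nodal curve $C$
over $L$, then $\Wel_L(C)=\qinv{\disc D}$.
\end{enumerate}
\end{lm}
\begin{proof}
As in Gauss's lemma, write $D=D^+\sqcup\iota D^+$. A Galois element that moves
$j$ elements of $D^+$ out of $D^+$ has sign $(-1)^j$. It multiplies
$\prod_{D^+}\theta$ by the same sign, which gives (1). For (2), take for $D^+$
the preimage of $D'^+$. For (3), factor the quadratic part of $f$ at a node as
$\ell\ell'$. Then $-\det\operatorname{Hessian}f=\det(\ell,\ell')^2$. Apply (1)
with $\theta=\det(\ell,\ell')$ on the branch tangent to $\ell=0$.
\end{proof}

\subsection{Useful results}\label{sub:facts}
Let $X$ be a smooth curve over $\Omega$ of genus $g$ with $b\ge3$ punctures.
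\begin{enumerate}
\item[(A)] \emph{Skeleta} \cite{BPR13,BPR16}. The minimal skeleton of $X$ is the
dual graph of its stable reduction. It has at most $2g-2+b$ vertices, with
equality only if all are trivalent of genus zero. For $\phi\colon X\to T$, the map
$\val\circ\phi$ factors through the retraction to the skeleton and is integral
affine on each edge. If $\phi$ is birational onto its image, the skeleton maps
onto the tropicalization of that image. The weight of an edge is then the sum of
the stretching factors of the segments above it.
\item[(B)] \emph{Uniformization} \cite{Mum,GvdP}. If the skeleton has first Betti
number $g$, the compactification of $X$ is the quotient of its universal cover
$\PP^1\setminus\mathcal L$ by a Schottky group with limit set
$\mathcal L\subset\PP^1(\Omega)$. This presentation is unique up to
$\operatorname{PGL}_2(\Omega)$, and every Schottky quotient is a projective curve.
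For $g=0$ the group is trivial.
\item[(C)] \emph{Units on annuli.} An invertible function on $|q|<|z|<1$ is
uniquely of the form $cz^jG(z)G'(q/z)$ with $c\in\Omega^\times$ and
$G,G'\in1+z\OO[[z]]$. The last factor is absent if $q=0$. This is a form of
Weierstrass preparation.
\end{enumerate}

\section{Tropicalization and gluing coordinates}\label{sec:trop}

Let $C$ be a genus $g$ curve over $\Omega$ that tropicalizes to $A$. The legs of
$A$ have weight one, so $C$ meets the toric boundary transversally in $b$ smooth
points. Let $\phi\colon X\to T$ be the normalization of $C\cap T$.

\begin{lm}\label{lm:skeleton}
The minimal skeleton of $X$, with its map to $\R^2$, is $\Gamma\to\R^2$.
\end{lm}
\begin{proof}
An edge of the skeleton cannot pass straight through a trivalent vertex of $A$.
So a vertex of the skeleton lies above each of these $2g-2+b$ points. By (A) there
is exactly one above each, it is trivalent, and there are no others. Its three
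edges must cover the three adjacent edges of $A$, with stretching factors the
weights. Each of them continues straight until it reaches a trivalent vertex of
$A$, or to infinity.
\end{proof}

Choose $q_e=q_{\bar e}\in\mm$ for $e\in E$, with $-\val q_e$ the length of $e$.
Put $q_e=0$ for legs. For each vertex $v$ take a projective line with three
distinct points $a_e$, indexed by the edges at $v$. Let $z_e$ be the coordinate
with values $0,\infty,1$ at $a_e,a_{e^+},a_{e^{++}}$. Then
\begin{equation}\label{eq:coord}
1/z_{e^+}=1-z_e\quad\text{and}\quad1/z_{e^{++}}=z_e/(z_e-1)
\quad\text{lie in }\Z[[z_e]].
\end{equation}
The domain $U_v=\{|z_e|>|q_e|\text{ for all $e$ at $v$}\}$ is the disjoint union
of the \emph{core} $U_v^\circ$, where all $|z_e|=1$, and three annuli
$U_e=\{|q_e|<|z_e|<1\}$. Glue $U_e$ to $U_{\bar e}$ by
\[z_ez_{\bar e}=q_e,\]
and call the result $X_q$.

\begin{lm}\label{lm:glue}
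$X_q$ is an algebraic curve with skeleton $\Gamma$, defined over any complete
subfield containing the $q_e$. Every curve of genus $g$ with minimal skeleton
$\Gamma$ is isomorphic to some $X_q$ compatibly with $\Gamma$. Both $q$ and the
isomorphism are unique.
\end{lm}
\begin{proof}
Perform the gluing along the universal cover $\widetilde\Gamma$. The gluing maps
are M\"obius transformations, so they identify all the lines with one $\PP^1$.
Along a path the discs $|z_e|\le|q_e|$ are nested and shrink geometrically. We
obtain a Schottky uniformization of $X_q$. The points $z_e=0$,
$z_{\bar e}=\infty$ and $z_{\bar e^+}=0$ coincide. Therefore
\begin{equation}\label{eq:end}
\text{$a_e$ is the end of the path in $\widetilde\Gamma$ obtained by iterating
$e\mapsto\bar e^{\,+}$,}
\end{equation}
where the path stops if it enters a leg. So the uniformization determines the
$z_e$ and $q_e$, and uniqueness follows from (B).

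Conversely, uniformize a given curve by (B). The ends of $\widetilde\Gamma$ are
limit points or lifts of punctures, so they lie in $\PP^1(\Omega)$. Define $a_e$
by \eqref{eq:end}, and then $z_e$ as above. Since $a_e=a_{\bar e^+}$ and
$a_{\bar e}=a_{e^+}$, the product $z_ez_{\bar e}$ is a constant $q_e$. The three
points $a_e$ lie in different directions from $v$. Hence $-\val q_e$ is the length
of $e$, and $U_v$ is the set of points retracting to the open star of $v$. The
construction is invariant under the Schottky group, so the quotient is $X_q$.
\end{proof}

\section{From tropical to algebraic curves}\label{sec:lift}

\subsection{Maps to the torus}
At each vertex $v$ single out one edge $e$, abbreviate $z=z_e$, $u_1=u_e$,
$u_2=u_{e^{++}}$, and put
\[\psi_v^0=z^{u_1}(1-z)^{u_2},\qquad\delta_v=\det(u_1,u_2)=\pm m_v.\]
By balancing and \eqref{eq:coord}, another choice of $e$ changes the two
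coordinates of $\psi^0_v$ only by signs. Below, a factor $G_{\bar e}$ is omitted
if $e$ is a leg.

\begin{lm}\label{lm:series}
Let $R=\OO$, or let $R=\Z[[q_e:e\in E]]$ with the $q_e$ as variables. There are
unique $\varepsilon_e\in T(R)$ and $G_e\in T(R[[z]])$ with $G_e(0)=1$ such that,
for every vertex $v$ and edge $e$ at $v$,
\begin{equation}\label{eq:rec}
\varepsilon_eG_e(z_e)=z_e^{-u_e}\psi_v^0
\prod_{d\text{ at }v,\ d\ne e}G_{\bar d}(q_d/z_d).
\end{equation}
Modulo the ideal $I$ generated by the $q_e$, we have
$\varepsilon_e=(\pm1,\pm1)$ and $G_e(z)=(1-z)^{u_{e^{++}}}$.
\end{lm}
\begin{proof}
By \eqref{eq:coord} the right side lies in $T(R[[z_e]])$. Modulo $I^{r+1}$ it
depends only on the $G_{\bar d}$ modulo $I^r$. Conclude by induction on $r$.
\end{proof}

Define $\psi_v=\psi_v^0\prod_{e\text{ at }v}G_{\bar e}(q_e/z_e)\colon U_v\to T$.
By \eqref{eq:rec},
\begin{equation}\label{eq:annulus}
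\psi_v=\varepsilon_e\,z_e^{u_e}\,G_e(z_e)\,G_{\bar e}(z_{\bar e})
\quad\text{on }U_e.
\end{equation}
In particular $\psi_v/\psi_{v'}$ is constant on $U_e$.

Orient each bounded edge. We take as unknowns the $q_e$, a point $c_v\in T$ for
each vertex, and a scalar $s_i$ for each $x_i$. If $x_i$ lies on the edge $e$ at
$v$, let $P_i\in U_e$ be the point $z_e=s_i$. Consider the $T$-valued equations
\begin{equation}\label{eq:system}
F_e:=\frac{c_v\,\varepsilon_e}{c_{v'}\,\varepsilon_{\bar e}}\,q_e^{u_e}=1
\quad(e\in E),\qquad
F_i:=\frac{c_v\psi_v(P_i)}{p_i}=1\quad(1\le i\le n).
\end{equation}
A \emph{solution} will mean a solution over $\Omega$ with the valuations
prescribed by $A$: $\val c_v$ is the position of $v$, $-\val q_e$ is the length
of $e$, and $-\val s_i$ is the distance from $v$ to $x_i$.

\begin{prop}\label{prop:bij}
Solutions correspond bijectively to genus $g$ curves over $\Omega$ that
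tropicalize to $A$, together with a point $P_i$ of the normalization above each
$p_i$.
\end{prop}
\begin{proof}
Given such a curve, Lemmas \ref{lm:skeleton} and \ref{lm:glue} identify its
normalization uniquely with a map $\phi\colon X_q\to T$. By (C), on $U_e$ this
map is a constant times $z_e^{u_e}G_e(z_e)G_{\bar e}(z_{\bar e})$ for some series
$G_e$ with $G_e(0)=1$. Form $\psi_v$ from these series. Then $\phi/\psi_v$ extends
invertibly over each disc $|z_e|<1$, hence over $\PP^1$. So it is a constant
$c_v$. Expanding on $U_e$ gives \eqref{eq:rec}, so the $G_e$ are those of Lemma
\ref{lm:series}. The equations \eqref{eq:system} say that the maps $c_v\psi_v$
agree on the overlaps and send $P_i$ to $p_i$.

Conversely, a solution glues to a map $\phi\colon X_q\to T$. It is meromorphic at
the punctures, hence algebraic, and it induces $\Gamma\to\R^2$. By
\eqref{eq:annulus} it is injective on the annulus of a leg, and nothing else in
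$\Gamma$ maps to the far part of that leg. So $\phi$ is birational onto its image,
which has genus $g$ and tropicalizes to $A$ by (A).
\end{proof}

\subsection{The binomial system}
There are $N=4|V|$ scalar unknowns and as many scalar equations. The leading
monomials of $F_e$ and $F_i$ are $c_vc_{v'}^{-1}q_e^{u_e}$ and $c_vs_i^{u_e}$. Let
$\Phi$ be the $N\times N$ matrix of their exponents, with rows $\Phi_j$.

\begin{lm}\label{lm:det}
$\det\Phi=\epsilon\prod_v\delta_v$, for a sign $\epsilon$ that does not depend on
the balanced vectors $u_e$.
\end{lm}
\begin{proof}
An edge carries at most one $x_i$. If a bounded edge $e$ carries $x_i$, replace
$q_e$ by $s_i'=q_e/s_i$ and $F_e$ by $F_i/F_e$, with leading monomial
$c_{v'}(s_i')^{u_{\bar e}}$. Now each bounded segment of $\Gamma$, cut at the
$x_i$, has one unknown and one $T$-valued equation. Direct each component of
$\Gamma\setminus\{x_i\}$ towards its unbounded end. Group $c_v$ with the unknowns
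and equations of the two segments entering $v$. The matrix becomes block
triangular. Up to signs, the block at $v$ is
$\left(\begin{smallmatrix}1_2&u&0\\1_2&0&u'\end{smallmatrix}\right)$, where $u,u'$
are the directions of these segments. Its determinant is $\pm\delta_v$.
\end{proof}

Order the equations so that $\det\Phi=m$. Since $\Phi$ is invertible, the
prescribed valuations are rational. After replacing $t$ by a root, they are
integers and the $p_i$ are defined over $K=k((t))$. Divide the unknowns by the
appropriate powers of $t$ to get unknowns $\xi_1,\dots,\xi_N$ of absolute value
one. The elements $q_e$, $s_i$ and $q_e/s_i$ are divisible by $t$. So Lemma
\ref{lm:series} and \eqref{eq:annulus} show that the scalar equations are
\[F_j=1,\qquad F_j\in k[\xi^{\pm1}][[t]],\qquad
F_j\equiv\alpha_j\xi^{\Phi_j}\pmod t,\qquad\alpha_j\in k^\times.\]
Put
\[B=k[\xi^{\pm1}][[t]]/(F_1-1,\dots,F_N-1),\qquad
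J=\det\Big(\frac{\partial\log F_j}{\partial\log\xi_l}\Big)\equiv m\pmod t.\]
The algebra $B_0=B/tB$ is graded by the group $\Lambda=\Z^N/\sum_j\Z\Phi_j$ of
order $m$. Each graded piece is a line spanned by a monomial. Thus the $F_j-1$
form a regular sequence modulo $t$, and $B$ is free of rank $m$ over $k[[t]]$.

The solutions are the $\Omega$-points of $B_K=B[1/t]$, so they are algebraic over
$K$. The curve $C_\xi$ of a solution $\xi$ is defined over $K(\xi)$. As no $p_i$
is a node, $\xi\mapsto C_\xi$ is a Galois equivariant bijection onto the geometric
curves of Theorem \ref{thm:main}. Consequently,
\begin{equation}\label{eq:etale}
\text{if $J\neq0$ at all solutions, then $B_K$ is \'etale and }
B_K\otimes_K\K=\prod_C\kappa(C).
\end{equation}

\begin{rmk}\label{rmk:generic}
A general $\mathcal P$ does avoid the singular points. Tropicalizing to $A$ is an
open condition, so the $C_\xi$ are isolated among the genus $g$ curves through
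$\mathcal P$. Hence the family of genus $g$ curves has dimension at most $n$ at
$C_\xi$. The configurations on curves in such families that include a singular
point have dimension at most $2n-1$.
\end{rmk}

\section{Quadratic enrichments}\label{sec:weight}

Fix a solution $\xi$, with map $\phi\colon X_q\to T$, and put $L=K(\xi)$. The
branches at the nodes of $C_\xi$ form the Galois set
\[D=\{(P,Q):P\ne Q,\ \phi(P)=\phi(Q)\},\qquad\iota(P,Q)=(Q,P).\]
The branches of a node are transverse, so these are simple solutions of
$\phi(P)=\phi(Q)$. Let $D_v^0\subset D$ consist of the pairs of points of
$U_v^\circ$ with the same reduction modulo $\mm$.

\begin{prop}\label{prop:weight}
There is $\gamma_0\in k^\times$, independent of $\xi$, such that
\[\disc D=\gamma_0\prod_{w_e\text{ even}}q_e\cdot\prod_v\disc D_v^0.\]
If $m$ is odd, then $\gamma_0=(m/\nu)^*$. If $\nu_v=1$, then $D_v^0$ is empty.
\end{prop}
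\begin{proof}
The points $P,Q$ of a pair have the same image in $\R^2$. So they retract to the
two preimages of a crossing, or lie in one core, or lie in one annulus.

\emph{Crossings.} Record on which of the two edges $P$ lies. This maps the pairs
to a two-element set with trivial action. They contribute $1$ by Lemma
\ref{lm:disc}(2).

\emph{Vertices.} On the core, $\psi_v$ reduces to $z^{u_1}(1-z)^{u_2}$. If
$\nu_v=1$, the vector $u_1/z-u_2/(1-z)$ is nowhere zero modulo $\mm$. Then
$\psi_v$ is injective on each residue disc, and $D_v^0=\emptyset$.

For a pair with distinct reductions $z,z'$, put $\alpha=z'/z$ and
$\beta=(1-z')/(1-z)$. This is an isomorphism from the variety of such $(z,z')$ to
$\{(\alpha,\beta)\in T:\alpha\ne1,\ \beta\ne1,\ \alpha\ne\beta\}$, with inverse
given by $z=(1-\beta)/(\alpha-\beta)$. The equation $\phi(P)=\phi(Q)$ reduces to
\[\alpha^{u_1}\beta^{u_2}=1.\]
This defines a diagonalizable group of order $m_v$. Its set $M_v$ of geometric
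points has $m_v/\nu_v$ elements, each of multiplicity $\nu_v$. The three excluded
loci meet $M_v$ in subgroups $\mu_{w_e}$, one for each edge at $v$, with trivial
pairwise intersections. Each remaining point lifts to exactly $\nu_v$ pairs. For
$\nu_v=1$ this is Hensel's lemma, and in general it is the flatness of a
zero-dimensional complete intersection. As $\nu_v$ is odd, Lemma \ref{lm:disc}(2)
gives the contribution
\[\disc M_v\cdot\prod_{e\text{ at }v}\disc\mu_{w_e}.\]
In the product over $v$, every nontrivial $\mu_{w_e}$ occurs twice. There remains
$\prod_v\disc M_v$, a class from $k^\times$. For odd $m$ it equals $(m/\nu)^*$ by
\eqref{eq:mu}.

\emph{Edges.} Choose coordinates $(x,y)$ on $T$ with $u_e=(w,0)$. By
\eqref{eq:annulus}, $x$ is a constant times $z^w$, where $z$ is $z_e$ times a unit
of $\OO_L[[z_e,z_{\bar e}]]$ with constant term $1$. This $z$ is again a
coordinate on $U_e$. So the pairs are the $(z,\zeta z)$ with
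$1\ne\zeta\in\mu_w$ and $y(\zeta z)=y(z)$. In particular, legs carry none.

The second coordinate of $u_{e^{++}}$ is $\pm m_v/w$. By Lemma \ref{lm:series},
the second coordinate of $G_e$ reduces to
$(1-z)^{\pm m_v/w}=1+az^{\nu_v}+\cdots$, with $a\in k^\times$ independent of $\xi$.
Likewise $G_{\bar e}$ gives $a'\in k^\times$. Up to a constant factor, the
dominant terms of $y(\zeta z)-y(z)$ near the two ends of $U_e$ are therefore
\[a(\zeta^{\nu_v}-1)z^{\nu_v}\qquad\text{and}\qquad
a'(\zeta^{-\nu_{v'}}-1)(q_e/z)^{\nu_{v'}}.\]
By Weierstrass preparation there are $\nu_v+\nu_{v'}$ zeros, an even number. By
Lemma \ref{lm:disc}(2), the pairs with $\zeta\ne-1$ contribute $1$. The value
$\zeta=-1$ occurs exactly when $w$ is even. Then the zeros come in pairs $\pm z$,
and the product of all zeros is $\sim(a'/a)q_e^{\nu_{v'}}$. By Lemma
\ref{lm:disc}(1) with $\theta=z$, they contribute
$(-1)^{(\nu_v+\nu_{v'})/2}aa'q_e$.
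\end{proof}

\section{The quadratically enriched correspondence theorem}\label{sec:proof}

\subsection{Proof of the theorem}
Let $\xi^\chi$ be the product of the unknowns $\xi_l$ that correspond to the $q_e$
with $w_e$ even. Let $\lambda_0\colon B_0\to k$ be the projection to degree
$0\in\Lambda$.

\begin{prop}\label{prop:key}
\begin{enumerate}
\item There is $\gamma\in K^\times$ such that every solution $\xi$ satisfies
$J(\xi)\ne0$ and $\Wel_{K(\xi)}(C_\xi)=\qinv{\gamma\,\xi^\chi/J(\xi)}$. For odd $m$
one can take $\gamma=(-1)^{(m-1)/2}$.
\item The form $\lambda(a)=\Tr_{B_K/K}(a/J)$ maps $B$ to $k[[t]]$ and reduces to
$\lambda_0$.
\end{enumerate}
\end{prop}
\begin{proof}[Proof when $\chr k\nmid m$]
Here $J$ is a unit of $B$ and $J(\xi)\sim m$. So (1) follows from Lemma
\ref{lm:disc}(3) and Proposition \ref{prop:weight}. A monomial of nonzero degree
moves every graded line of $B_0$, so $\Tr_{B_0/k}=m\lambda_0$. This gives (2).
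\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:etale} and Proposition \ref{prop:key}, the sum in the theorem is
$\qinv\gamma$ times the extension to $\K$ of the form $\lambda(\xi^\chi aa')$ on
$B$. Its reduction $\lambda_0(\xi^\chi aa')$ pairs the line of degree $\eta$
perfectly with the line of degree $-\chi-\eta$, and with no other line. In
particular it is nondegenerate. A form over $k[[t]]$ with nondegenerate reduction
is extended from that reduction, by diagonalization and Hensel's lemma. So we may
compute on $B_0$.

If $m$ is odd, then $\chi=0$ and only $\eta=0$ is paired with itself. The other
lines form hyperbolic planes, and we get
$\qinv{(-1)^{(m-1)/2}}+\frac{m-1}2h$.

If $m$ is even, choose $e$ with $w_e$ even. The column of $q_e$ in $\Phi$ is even.
So the exponent of $q_e$ defines a homomorphism $\Lambda\to\Z/2$, and it sends
$\chi$ to $1$. Hence $2\eta=-\chi$ has no solution, no line is paired with itself,
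and we get $\frac m2h$.

In both cases the result is $\mult_k(A)$, by Lemma \ref{lm:mult}.
\end{proof}

\subsection{Characteristics dividing the multiplicity}\label{sub:wild}
It remains to prove Proposition \ref{prop:key} when $p=\chr k$ divides $m$. Fix a
solution $\xi$. At a vertex with $\nu_v>1$ the reduction of $\psi_v$ has a cusp.
We show that the cusp contributes the same factor to the weight and to $J$.

At such a vertex, use Smith normal form to choose coordinates $(x,y)$ on $T$, by
an element of $\operatorname{SL}_2(\Z)$, in which $u_i=(a_i,\nu_vb_i)$ with
$a_i,b_i\in\Z$. This is possible, and $a_1,a_2,a_1+a_2$ are prime to $p$, because
the weights are prime to $p$. Write $\psi_v=(x(z),y(z))$. Then $x'/x$ has one zero
$o$ in the core. It is simple, lies in $L$, and reduces to $a_1/(a_1+a_2)$. The
function $y$ reduces to $(z^{b_1}(1-z)^{b_2})^{\nu_v}$. The logarithmic derivative
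of $z^{b_1}(1-z)^{b_2}$ at $a_1/(a_1+a_2)$ is
\[\vartheta=-\frac{a_1+a_2}{a_1a_2}\cdot\frac{\delta_v}{\nu_v}\in\mathbb F_p^\times.\]
Put $r=(y'/y)(o)$ and $\pi_v=r/\vartheta\in L$. The normalization of a nodal curve
is an immersion, so $r\ne0$. At vertices with $\nu_v=1$ put $\pi_v=1$.

\begin{lm}\label{lm:cusp}
$\disc D_v^0=(-1)^{(\nu_v-1)/2}\pi_v$.
\end{lm}
\begin{proof}
Assume $\nu_v>1$. The function $x$ is injective on every residue disc except that
of $o$. On that disc choose a coordinate $\sigma=(z-o)+\cdots$ over $\OO_L$ with
$x-x(o)$ proportional to $\sigma^2$. Then $y/y(o)=1+r\sigma+\cdots$ reduces to
$1+\vartheta\sigma^{\nu_v}+\cdots$. The pairs are the $(\sigma,-\sigma)$ with
$(y(\sigma)-y(-\sigma))/\sigma=0$. As a series in $\sigma^2$, this has
$(\nu_v-1)/2$ zeros, with product $\sim(-1)^{(\nu_v-1)/2}r/\vartheta$. Apply Lemma
\ref{lm:disc}(1) with $\theta=\sigma$.
\end{proof}

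\begin{lm}\label{lm:jac}
$J(\xi)\sim(m/\nu)\prod_v\pi_v$.
\end{lm}
\begin{proof}
We factor $J(\xi)$ as a polynomial in the slopes, by an argument modelled on
Rauch's variational formula.

\emph{Step 1: flows.} A \emph{flow} is a family $f_e\in\Omega$ with
$f_{\bar e}=-f_e$ and zero sum at each vertex. Flows are spanned by the unit flows
along simple cycles and along simple paths between legs. We use a basis of the
integer flows as coordinates. Lemma \ref{lm:series} works one coordinate at a time.
It attaches to each integer flow $f$ scalar functions $\psi^f_v$, multiplicatively
in $f$. Their logarithmic derivatives thus extend linearly to all flows. So we
obtain differentials $\omega_f=d\log\psi_v^f$ on $X_q$, and a polynomial $J(f,f')$
whose value at the two coordinates $(u^1,u^2)$ of $u$ is $J(\xi)$. It has
coefficients in $\OO$. By Lemma \ref{lm:det} it reduces to
$\epsilon\prod_v(f_1f_2'-f_2f_1')$, where the indices $1,2$ refer to the edges at
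$v$ carrying $u_1,u_2$.

Row and column operations give $J(f+\beta f',f')=J(f,f')$. Fix $f=u^1+\beta u^2$,
with $\beta\in\OO$ chosen so that all $f_e$ are units. By \eqref{eq:annulus},
$\omega_f$ has no zeros on the annuli, and it has simple poles at the punctures.
On each core it has one simple zero $o_v$, reducing to $f_1/(f_1+f_2)$. The linear
form
\[\rho_v(f')=-\frac{f_1f_2}{f_1+f_2}\cdot\frac{\omega_{f'}}{dz}(o_v)\]
reduces to $f_1f_2'-f_2f_1'$. This reduction is nonzero. Indeed $\delta_v\ne0$, so
two of the spanning paths or cycles use different pairs of edges at $v$. Hence
$(f_1',f_2')$ takes all values in $\Z^2$ on integer flows.

\emph{Step 2: if $\rho_v(f')=0$ for all $v\in S\subset V$, the Jacobian matrix has
corank at least $|S|$.} Given a tangent vector to the space of unknowns, denote
logarithmic variations by dots. Let $\dot F,\dot F'$ be those of the equations for
$f,f'$. Let $\dot x_v,\dot y_v$ be those of the corresponding two coordinates of
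$c_v\psi_v$, at fixed $z$. Differentiating $c_v\psi_v=F_ec_{v'}\psi_{v'}$ and the
definition of $F_i$ gives
\[\dot x_v-\dot x_{v'}=\dot F_e+\dot q_e\frac{\omega_f}{d\log z_{\bar e}},\qquad
\dot F_i=\dot x_v(P_i)+\dot s_i\frac{\omega_f}{d\log z_e}(P_i),\]
and likewise for $f'$. Impose the $2|V|$ conditions $\dot F=0$, and
$\dot x_v(o_v)=0$ for $v\notin S$. Then
$H_v=\dot y_v-(\omega_{f'}/\omega_f)\dot x_v$ is analytic on $U_v$ and at its
punctures, and
\[H_v-H_{v'}=\dot F_e',\qquad H_v(P_i)=\dot F_i'.\]

We claim that each $H_v$ is constant. Let $H_e$ be the part of its Laurent series
in $z_e$ with positive exponents. As $H_v-H_{v'}$ is constant,
$H_v-\sum_{e\text{ at }v}H_{\bar e}(q_e/z_e)$ extends to $\PP^1$ and is constant.
So $H_e=\text{const}+\sum_{d\ne e}H_{\bar d}(q_d/z_d)$. Thus the $H_e$ are bounded
on the open unit disc, and $\max\|H_e\|\le\max|q_e|\cdot\max\|H_e\|$. They
therefore vanish, which proves the claim.

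With $|V|$ further conditions all $H_v$ vanish, and the tangent vector lies in
the kernel. In total we imposed $N-|S|$ linear conditions.

\emph{Step 3: evaluation.} By Step 2, $\prod_v\rho_v$ divides $J(f,\cdot)$, also
when some factors are proportional. The degree of $J(f,\cdot)$ is at most $|V|$.
Indeed, only the $2|V|$ rows $\dot F'$ involve $f'$, and the $|V|$ columns of the
second coordinates of the $c_v$ are constant and supported in these rows. So the
quotient is a constant, and comparing reductions shows that it is $\sim\epsilon$.
As $\epsilon\prod\delta_v=m$, it suffices to prove
\[\rho_v(u^2)\sim(\delta_v/\nu_v)\pi_v.\]

This is clear if $\nu_v=1$. Otherwise use the coordinates $(x,y)$ chosen at $v$,
and write $\omega_f=\beta_1\,d\log x+\beta_2\,d\log y$ with $\beta_i\in\OO$. Then
$f_i\equiv\beta_1a_i$, so $\beta_1$ is a unit and $o_v$ lies in the residue disc
of $o$. Our changes of coordinates have determinant one, so
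$\omega_{u^2}=\beta_1^{-1}d\log y$ at $o_v$. Moreover
\[|o_v-o|=|(x'/x)(o_v)|\le|(y'/y)(o_v)|.\]
Since $y'/y$ reduces to zero, it strictly contracts distances in this disc, and it
follows that $(y'/y)(o_v)\sim r$. Hence
$\rho_v(u^2)\sim-\frac{a_1a_2}{a_1+a_2}\,r=(\delta_v/\nu_v)\pi_v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} when $\chr k\mid m$]
By Proposition \ref{prop:weight} and Lemmas \ref{lm:cusp} and \ref{lm:jac}, we
have $J(\xi)\ne0$ and
\[\disc D=\gamma_0(-1)^{(\nu-1)/2}\,\frac m\nu\,J(\xi)\prod_{w_e\text{ even}}q_e.\]
For odd $m$ we have $\gamma_0=(m/\nu)^*$, so the constant is $(-1)^{(m-1)/2}$ up
to a square. This proves (1).

For (2) we use a theorem of Scheja and Storch \cite[\S\S3--4]{SS}. Suppose a finite
free algebra over a noetherian ring is presented by as many polynomial equations
as variables. Then it carries a linear form $\lambda$, compatible with base
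change, such that $\Tr(a)=\lambda(Ja)$, where $J$ is the Jacobian determinant.
After adjoining inverses of the variables and rescaling $\lambda$ by a unit, the
same holds for Laurent polynomials and the logarithmic Jacobian.

Apply this to $B/t^jB$ and pass to the limit. We get $\lambda\colon B\to k[[t]]$
with $\lambda(a)=\Tr_{B_K/K}(a/J)$. Its reduction is a specialization of the form
of the system $\alpha_j\xi^{\Phi_j}=1$ over
$\Z[\alpha_1^{\pm1},\dots,\alpha_N^{\pm1}]$. There $J=m$ is not a zero divisor and
$\Tr=m\lambda_0$, so that form is $\lambda_0$.
\end{proof}

\end{document}
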